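\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Optimal Secure Distributed Storage Systems with Exact Repair Beyond the MBR Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an $(n,k,d)$ distributed storage system with exact repair, whose file must be hidden from a Type-II adversary that reads the repair data of any $l<k$ nodes. Tandon, Amuru, Clancy and Buehrer found the optimal storage-vs-repair-bandwidth tradeoff for $n\le4$, and for $k=d=n-1$ with $l=n-2$. We determine the entire tradeoff, over linear and nonlinear codes alike, for every $(n,k,d)$ when $l\ge k/4$, for every $l$ when $d\ge 3k/2-2$, and for every $l\ge1$ when $d-k+1\le\sqrt k/(80\ln k)$. For all $(n,k,d,l)$ with $l\ge1$, we give a necessary and sufficient condition for the minimum bandwidth regenerating (MBR) point to be the only efficient point.

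The key step is a new information theoretic converse for $k<d$. Without an adversary, it shows that cascade codes are optimal among all exact repair codes whenever $d\ge3k/2-2$. Outside the stated ranges we determine only part of the tradeoff.
\end{abstract}

\section{Introduction}
A distributed storage system (DSS) protects a file against disk failures by spreading it over $n$ nodes of capacity $\alpha$. In the model of Dimakis \emph{et al.} \cite{Dimakis}, any $k$ nodes suffice to read the file, and a lost node is rebuilt from $\beta$ units of data supplied by each of $d\ge k$ helpers. Under exact repair the rebuilt node must equal the lost one.

The best known exact repair codes are the cascade codes \cite{Cascade} and the moulin codes \cite{Moulin}, which have the same parameters. Tian \cite{Tian} recently proved that these parameters are optimal when $k=d$. They are also optimal for $k=4$ \cite{Four}, and among linear codes for all $(n,k,d)$ \cite{Linear}.

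Repair traffic can leak information. Pawar \emph{et al.} \cite{Pawar} introduced an adversary who observes the repair of $l$ nodes, and Shah \emph{et al.} \cite{Shah} constructed optimal secure codes at the MBR point $\alpha=d\beta$. Tandon \emph{et al.} \cite{Tandon} showed that against this Type-II adversary the MBR point is the only efficient point when $n\le4$, or when $k=d=n-1$ and $l=n-2$. Shao \emph{et al.} \cite{Shao} extended this to sufficiently large $l$, and found a second corner point for the $(7,6,6)$-DSS with $l=1$. Ye \emph{et al.} \cite{Ye} proved that for $k=d$ there is a single corner exactly when $l\ge(d-1)/4$, and gave a sufficient condition for $k<d$. Elmahdy \emph{et al.} \cite{Elmahdy} built secure codes with several corners for $k=d$, and asked about their optimality and about the case $k<d$.

A second corner appears already for $k=3$. For the $(7,3,6)$-DSS with $l=1$, the MBR code stores $\cB=9$ secure symbols with $(\alpha,\beta)=(6,1)$. A code with $(\alpha,\beta)=(21,5)$ stores $\cB=32$, which is more per unit of storage. Our results show that the optimal tradeoff here is $\cB\le\min\big(9\beta,\ (13\alpha+3\beta)/9,\ 32\alpha/21\big)$.

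The contributions of this paper are as follows.
\begin{enumerate}
\item We characterize the Type-II tradeoff region for all $(n,k,d)$ when $l\ge k/4$. We also characterize it for all $l\ge1$ when $d\ge3k/2-2$ or when $d-k$ is small compared with $\sqrt k/\ln k$. This contains every Type-II result of \cite{Tandon}.
\item For all $(n,k,d,l)$ with $l\ge1$, we decide whether the MBR point is the only efficient point.
\item Without secrecy, we prove that cascade codes are optimal when $d\ge3k/2-2$. Together with \cite{Tian}, this settles all systems with $k\le6$.
\end{enumerate}

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the theorems. Section~\ref{sec:converse} derives the secure converse from an entropy inequality and explains the idea behind that inequality, which is proved in the Appendix. Section~\ref{sec:ach} gives the codes, and Section~\ref{sec:concl} concludes.

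\section{System Model}\label{sec:model}
A file $F$ with $H(F)=\cB>0$ is encoded, possibly with random keys, into node contents $W_1,\dots,W_n$ over finite alphabets, with $H(W_i)\le\alpha$. Any $k$ nodes determine $F$; they need not determine the keys. For every node $j$ and every set of $d$ helpers, helper $i$ sends $S_{ij}$ with $H(S_{ij})\le\beta$. Writing $S_j$ for the $d$ messages together, we require
\begin{align}
H(S_{ij}|W_i)=0,\qquad H(W_j|S_j)=0.\label{repair}
\end{align}

\subsection{Adversarial Model}
Type-II security requires that, for every set of $l<k$ nodes, $F$ be independent of all the repair data that can be sent to these nodes. The case $l=0$ is the problem without secrecy. The optimal tradeoff region $\mathcal R$ is the closure of the set of pairs $(\alpha/\cB,\beta/\cB)$ attained by secure codes.

\subsection{Cascade Parameters}
Throughout, $r=d-k$ and $\rho=r+1$. For $t\ge0$ and a \emph{mode} $\mu\ge0$, put
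\begin{align}
\alpha_\mu(t)=\sum_{s=0}^{\mu}r^{s}\binom{t}{\mu-s},\qquad
\beta_\mu(t)=\alpha_{\mu-1}(t-1),\qquad
G_\mu(t)=t\,\alpha_\mu(t)-\binom{t}{\mu+1},
\end{align}
where $0^0=1$ and $\alpha_{-1}=0$. For $1\le\mu\le t$ these are the storage, bandwidth and file size of the cascade code with reconstruction degree $t$ and $t+r$ helpers. Pascal's rule gives $\alpha_\mu(t)=\rho\beta_\mu(t)+\binom{t-1}{\mu}$ and
\begin{align}
\alpha_\mu(t-1)=\alpha_\mu(t)-\beta_\mu(t),\qquad G_\mu(t-1)=G_\mu(t)-(t+r)\beta_\mu(t).\label{pascal}
\end{align}
By log-concavity of the binomial coefficients, $v_\mu(t)=\binom t\mu/\alpha_\mu(t)$ is nonincreasing for $0\le\mu\le t$. Also,
\[
\frac{\alpha_\mu}{\beta_\mu}=\rho+\frac{t-\mu}{\mu}v_{\mu-1}(t-1),\qquad
\frac{G_\mu}{\alpha_\mu}=t-\frac{t-\mu}{\mu+1}v_\mu(t),\qquad
\frac{G_\mu}{\beta_\mu}=t\rho+\frac{t(t-\mu)}{\mu+1}v_{\mu-1}(t-1).
\]
Hence, for $\mu\le t$, the ratios $\beta_\mu/\alpha_\mu$ and $G_\mu/\alpha_\mu$ strictly increase with $\mu$, and $G_\mu/\beta_\mu$ decreases. So for $1\le M\le t$ there are unique $\xi_M(t)\ge0$ and $\zeta_M(t)>0$ with
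\begin{align}
G_\mu(t)=\xi_M(t)\,\alpha_\mu(t)+\zeta_M(t)\,\beta_\mu(t),\qquad \mu\in\{M-1,M\}.\label{line}
\end{align}

\section{Main Results}\label{sec:results}
Let $\Gamma(\mu)=G_\mu(k-l)/\alpha_\mu(k)$. Let $\mu^*$ be the least $\mu$ with $1\le\mu<k-l$ and $\Gamma(\mu+1)\le\Gamma(\mu)$, and let $\mu^*=k-l$ if there is none.

\begin{Theo}\label{thm:region}
Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $l\ge k/4$;
\item[(b)] $d\ge3k/2-2$, or $d=k$;
\item[(c)] $l\ge1$ and $d-k+1\le\sqrt k/(80\ln k)$.
\end{enumerate}
Then, for every $n>d$, the optimal tradeoff region of the $(n,k,d)$-DSS is
\begin{align}
\mathcal R=\operatorname{conv}\left\{\left(\frac{\alpha_\mu(k)}{G_\mu(k-l)},\frac{\beta_\mu(k)}{G_\mu(k-l)}\right):1\le\mu\le\mu^*\right\}+\mathbb R_{\ge0}^2.\label{region}
\end{align}
For arbitrary parameters, the right side is achievable, and the segments joining consecutive modes $\mu\le\min(3,\mu^*)$ lie on the boundary of $\mathcal R$.
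\end{Theo}
The converse is in Section~\ref{sec:converse} and the achievability in Section~\ref{sec:ach}. Mode $1$ is the MBR point.

\begin{Theo}\label{thm:mbr}
Let $1\le l<k\le d<n$. The MBR point is the only efficient point of $\mathcal R$ if and only if
\begin{align}
2d\,(k-l-1)(3d-k-2l+2)\le 3k(k-1)(2d-k-l+1).\label{mbr}
\end{align}
\end{Theo}
For $k=d$ this is the threshold $l\ge(d-1)/4$ of \cite{Ye}. The proof is also in Section~\ref{sec:converse}.

Both theorems rest on an inequality that involves neither the file nor secrecy. A \emph{repair system} is a set of $d+1$ nodes satisfying \eqref{repair}. Number its nodes $0,\dots,d$ by a uniformly random ordering $\sigma$, independent of their contents, and condition all entropies on $\sigma$. Write $W_{<x}=(W_0,\dots,W_{x-1})$ and
\begin{align}
A=H(W_0),\qquad G=H(W_{<k}),\qquad u=\tfrac1d\, I(W_{<k};S_0).
\end{align}
For $d+1$ nodes of a DSS we have $A\le\alpha$ and $u\le\beta$.

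\begin{Theo}\label{thm:line}
Let $1\le M\le k\le d$. Every repair system satisfies
\begin{align}
G\le\xi_M(k)\,A+\zeta_M(k)\,u,\label{main}
\end{align}
provided that one of the following holds: (i) $M\le3$; (ii) $(k-2)(d-2)<M\rho^2$; (iii) $k-2\le2\rho$; (iv) $12M\rho\ln k\le k$; (v) $d=k$.
\end{Theo}
The proof is in the Appendix. Case (v) is Tian's bound \cite{Tian} with $u$ in place of $\beta$, and is included for completeness.

\section{Proof of Theorems \ref{thm:region} and \ref{thm:mbr} and Intuition behind the Converse}\label{sec:converse}
\subsection{From Theorem \ref{thm:line} to Secure Bounds}
We reveal the repair data of one node at a time and apply \eqref{main} to what remains. Ye \emph{et al.} \cite{Ye} combined bounds in this way for $k=d$ and $M=2$.

\begin{Lem}\label{lem:reduce}
Let $l\ge1$. Call $M$ \emph{valid} if \eqref{main} holds for all repair systems with parameters $(k-p,d-p)$, $0\le p<l$. If $M$ is valid and $2\le M\le\mu^*$, then $\mathcal R$ lies on or above the line through the points of modes $M-1$ and $M$ in \eqref{region}. If all $M\le\mu^*+1$ are valid, then $\mathcal R$ is contained in the right side of \eqref{region}.
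\end{Lem}
\begin{IEEEproof}
Keep $d+1$ nodes, in random order. Given the identities of nodes $0,\dots,p-1$ and the value of $S_{<p}=(S_0,\dots,S_{p-1})$, the other nodes form a repair system with $d-p$ helpers. Put
\[
A_p=H(W_p|S_{<p}),\qquad G_p=H(W_{<k}|S_{<p}),\qquad u_p=\frac{I(W_{<k};S_p|S_{<p})}{d-p}.
\]
Secrecy gives $\cB=H(F|S_{<l})\le G_l$. Since $I(W_{p+1};S_p|S_{<p})\ge H(S_{p+1,p}|S_{<p})\ge u_p$,
\begin{align}
A_{p+1}\le A_p-u_p,\qquad G_{p+1}=G_p-(d-p)u_p.\label{shorten}
\end{align}

Suppose that $G_p\le\xi^{(p)}A_p+\zeta^{(p)}u_p$ for $p<l$, with $\xi^{(p)}\ge0$ and $\zeta^{(p)}>0$. Start from $(\gamma_l,\kappa_l)=(0,1)$ and define
\[
w_p=\frac{\gamma_{p+1}+(d-p)\kappa_{p+1}}{\zeta^{(p)}},\qquad
\gamma_p=\gamma_{p+1}+w_p\xi^{(p)},\qquad \kappa_p=\kappa_{p+1}-w_p.
\]
If all $\kappa_p\ge0$, then all $w_p,\gamma_p\ge0$, and \eqref{shorten} gives $\gamma_{p+1}A_{p+1}+\kappa_{p+1}G_{p+1}\le\gamma_pA_p+\kappa_pG_p$. Therefore
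\begin{align}
\cB\le(\gamma_0+\kappa_0\xi^{(0)})\,\alpha+\kappa_0\zeta^{(0)}\beta.\label{secure}
\end{align}
If mode $\mu$ meets the $l$ assumed bounds with equality, then by \eqref{pascal} its point meets \eqref{secure} with equality, and
\begin{align}
\Gamma(\mu)\,\frac{\alpha_\mu(k)}{\alpha_\mu(k-p)}=\gamma_p+\kappa_p\frac{G_\mu(k-p)}{\alpha_\mu(k-p)},\qquad p<l.\label{sign}
\end{align}

Now take $(\xi^{(p)},\zeta^{(p)})=(\xi_M(k-p),\zeta_M(k-p))$. For $M=1$ we get $\gamma_p=0$ and $\kappa_p>0$, so \eqref{secure} is the horizontal line through the MBR point. The ratio
\begin{align}
\frac{\alpha_\mu(k-p)}{\alpha_\mu(k)}=\prod_{i<p}\left(1-\frac{\beta_\mu(k-i)}{\alpha_\mu(k-i)}\right)\label{product}
\end{align}
is nonincreasing in $\mu$. So for $2\le M\le\mu^*$ the left side of \eqref{sign} strictly increases from $\mu=M-1$ to $\mu=M$. Thus all $\kappa_p>0$, which proves the first claim.

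We have $\Gamma(\mu^*+1)\le\Gamma(\mu^*)$. When $\mu^*=k-l$ this follows from \eqref{product}, because $G_\mu(t)=t\alpha_\mu(t)$ for $\mu\ge t$. Hence $\kappa_0\le0$ for $M=\mu^*+1$. Move the coefficients linearly from those for $M=\mu^*$ to those for $M=\mu^*+1$. The assumed bounds stay true, and stay tight at mode $\mu^*$. Stop when some $\kappa_p$ first vanishes. At that moment $0\le\kappa_0\le\kappa_1\le\cdots$, so $\kappa_0=0$, and \eqref{secure} reads $\cB\le\Gamma(\mu^*)\alpha$. This is the remaining, vertical, side of \eqref{region}.
\end{IEEEproof}

\subsection{The Parameter Ranges}
For $l=0$ the converse follows directly from \eqref{main} and $\cB\le G\le k\alpha$. Let $l\ge1$ and $t=k-l$. Conditions (i), (iii) and (v) of Theorem~\ref{thm:line} pass from $(k,d)$ to $(k-p,d-p)$, and (iii) is equivalent to $d\ge3k/2-2$. Lemma~\ref{lem:reduce} therefore gives the converse in case (b), in the last sentence of Theorem~\ref{thm:region}, and whenever $\mu^*\le2$.

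We have $\alpha_{\mu+1}(k)=r\alpha_\mu(k)+\binom k{\mu+1}$ and $G_{\mu+1}(t)=rG_\mu(t)+(r+t)\binom t{\mu+1}-\binom t{\mu+2}$. Hence $\Gamma(\mu+1)\le\Gamma(\mu)$ if and only if
\begin{align}
\left[(r+t)\binom t{\mu+1}-\binom t{\mu+2}\right]\alpha_\mu(k)\le\binom k{\mu+1}G_\mu(t).\label{turn}
\end{align}
For $\mu=1$ this is \eqref{mbr}. If it holds, then $\mu^*=1$ and there is one corner. If it fails, the achievable point of mode $2$ uses less storage per file symbol than the MBR point. This proves Theorem~\ref{thm:mbr}.

\emph{Case (a).} We may assume $r\le k/2$, by (b), and $3\le t\le3k/4$. We show that $\mu^*\le2$. For $\mu=2$, \eqref{turn} reads
\[
(t-1)(t-2)\big(r+\tfrac34(t+1)\big)\alpha_2(k)\le k(k-1)(k-2)\big(r^2+rt+\tfrac13(t^2-1)\big).
\]
Let $Q=r^2+rk+k^2/2\le5k^2/4$, so that $\alpha_2(k)=Q-k/2$. Then
\begin{align*}
(t-2)\alpha_2(k)&\le tQ\big(1-\tfrac8{3k}\big)\big(1-\tfrac2{5k}\big)\le tQ(k-1)(k-2)/k^2,\\
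(t-1)\big(r+\tfrac34(t+1)\big)&\le(1-t^{-2})\,t\big(r+\tfrac34t\big),\\
r^2+rt+\tfrac13(t^2-1)&\ge(1-t^{-2})\big(r^2+rt+\tfrac13t^2\big).
\end{align*}
So it suffices that $(r+\frac34t)\,t^2Q/k^3\le r^2+rt+\frac13t^2$. As $Q\le k(3r+k)/2$, we have $t^2Q/k^3\le\frac{27}{32}r+\frac38t$. The right side then exceeds the left by at least $\frac5{32}r^2-\frac1{128}rt+\frac5{96}t^2\ge0$.

\emph{Case (c).} We may assume $l<k/4$ and $r\ge1$. We use $t\mu/(\mu+1)\le G_\mu(t)/\alpha_\mu(t)\le t$, and $k/\mu\le\alpha_\mu(k)/\beta_\mu(k)\le\rho+k/\mu$, which is \eqref{cbounds} of the Appendix at $j=1$. Let $\mu_1=\lceil\sqrt k\rceil$ and $\mu_2=\lceil4\sqrt k\rceil\le t$. Then $\rho+k/\mu_2\le\sqrt k/3$. Every factor of \eqref{product} is nonincreasing in $\mu$, and keeping only the first gives
\[
\frac{\Gamma(\mu_2)}{\Gamma(\mu_1)}\le\Big(1+\frac1{\sqrt k}\Big)\frac{1-3/\sqrt k}{1-2/\sqrt k}\le1.
\]
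Hence $\mu^*+1\le\mu_2\le5\sqrt k$. For such $M$ and $p<l$ we have $12M\rho\ln k\le3k/4<k-p$, so $M$ is valid by condition (iv).

\subsection{Intuition behind Theorem \ref{thm:line}}
Tian's proof for $k=d$ \cite{Tian} builds on Duursma's ordered repair bound \cite{Duursma} and on conditional copies \cite{ZY}. In each round, every node releases a noisy description of itself. A description costs the information that it reveals about the node, and it is useful to the extent that it reveals the node's messages to its predecessors. One round turns the descriptions into better ones, and the costs telescope.

When $k<d$, a round consumes descriptions from all $d+1$ nodes but produces useful ones only at the first $k$. The costs no longer telescope. Our transport lemma (Lemma~\ref{lem:transport}) recycles descriptions among the later nodes, in proportions that lose nothing for cascade codes. The recycled descriptions do not treat the predecessors symmetrically. We control the resulting error by comparison with descriptions generated from no input at all. A maximum principle then shows that, under any of (i)--(iv), the error is too small to allow a violation of \eqref{main}.

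\section{Achievability Proofs}\label{sec:ach}
We use the moulin codes of Duursma, Li and Wang \cite[Theorem 2, Proposition 4, Sections 5--6]{Moulin}. For $1\le\mu\le k$, $n>d$ and any field with at least $n$ elements, they are linear exact repair codes with the following properties.
\begin{itemize}
\item The storage, bandwidth and dimension are $\alpha_\mu(k)$, $\beta_\mu(k)$ and $G_\mu(k)$.
\item The message $S_{ij}$ does not depend on the helper set. It is linear in a $d$-dimensional vector assigned to node $i$, and any $d$ of these vectors form a basis.
\item The messages from one helper to any $c\le k$ nodes have joint rank at most $\alpha_\mu(k)-\alpha_\mu(k-c)$.
\end{itemize}
Order the $l$ wiretapped nodes, and choose $d+1-l$ further nodes. Collect the messages from the further nodes to the wiretapped ones, and from each wiretapped node to the earlier ones. These rebuild the wiretapped nodes in order, and so determine $d$ messages to each of them. By the second property they determine everything the adversary sees. By the third property and \eqref{pascal}, their rank is at most
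\[
\sum_{p<l}\big[\alpha_\mu(k)-\alpha_\mu(k-p)\big]+(d+1-l)\big[\alpha_\mu(k)-\alpha_\mu(k-l)\big]
=\sum_{p<l}(d-p)\beta_\mu(k-p)=G_\mu(k)-G_\mu(k-l).
\]

We finish with the usual coset coding, as in \cite{Pawar}. Over a large field, there is a $G_\mu(k-l)$-dimensional space of linear functionals of the codeword that meets each of the $\binom nl$ observed spaces only in zero. Store a uniformly random codeword on which a basis of this space takes the value $F$, with $F$ uniform. Then $F$ is independent of each observation, and any $k$ nodes recover it. Space sharing gives the right side of \eqref{region} for all $(n,k,d,l)$.

\section{Conclusion}\label{sec:concl}
We have determined the Type-II tradeoff of every DSS with $l\ge k/4$, and for smaller $l$ when $d-k$ is either large or small. We have also found exactly when the tradeoff has a single corner. We expect \eqref{region} to hold for all parameters, but we have not proved this. For $l\ge1$, the cases left open have $l<k/4$, $\mu^*\ge3$ and $\sqrt k/(80\ln k)<d-k+1<k/2-1$. By Lemma~\ref{lem:reduce}, it would suffice to remove conditions (i)--(v) from Theorem~\ref{thm:line}. The Type-I adversary of \cite{Tandon}, who reads only stored data, is not treated here.

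\section{Appendix}
We prove Theorem~\ref{thm:line}. Put $\delta_x=I(W_x;W_{<x})$ and $D=\sum_{x<k}\delta_x=kA-G$. Sums over $x\ge j$ or $x>j$ end at $x=k-1$.

\subsection{Probes and Observations}
A \emph{probe $V$ of order $x$} is a family of channels, one for each node and each ordered list of $x$ other nodes, whose input is the content of that node. To apply $V$ at position $y\ge x$, we pass $W_y$ through the channel indexed by the node at position $y$ and the nodes at positions $0,\dots,x-1$, using fresh randomness. Call the result $V_y$. The quantities
\[
e(V)=I(W_y;V_y),\qquad \eta_i(V)=H(S_{yi}|V_y)\quad(i<x)
\]
do not depend on $y$, because $\sigma$ is uniform. A probe of order $x$ is also a probe of any higher order. We write $\emptyset$ for the probe with constant output. We write $V\succeq V'$ if each channel of $V'$ is a degraded version of the corresponding channel of $V$. Define
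\[
L_\Lambda(x)=\inf_{V\text{ of order }x}\Big[\Lambda e(V)+\sum_{i<x}\eta_i(V)\Big].
\]
Then $L_0(x)=L_\Lambda(0)=0$, and $L_\Lambda(1)\ge H(S_{10})\ge u$ for $\Lambda\ge1$.

A \emph{$j$-observation} is any random variable $O$ jointly distributed with $\sigma$ and the node contents. Its costs are
\[
\iota(O)=I(W_{<j};O),\qquad \lambda_i(O)=I(W_{<j};S_{ji},\dots,S_{di}\,|\,O)\quad(i<j).
\]
A \emph{mixture} of probes, or of observations, picks one of them at random and announces the choice. All costs average under mixtures.

A \emph{step at $x$} takes an $(x+1)$-observation $O$ and a probe $V$ of order $x$. It returns the $x$-observation $O'=(O,V_x)$ and an \emph{output} probe $Z$ of order $x$. The channels of $Z$ are the conditional laws of $(\sigma,W_{<x},O')$ given $W_x$ and the nodes at positions $0,\dots,x$. A step preserves the degradation order in both inputs.

\begin{Lem}\label{lem:step}
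A step at $x$ satisfies
\begin{align}
\iota(O')+e(Z)&\le\iota(O)+e(V)+\delta_x,\label{s1}\\
\lambda_i(O')+\eta_i(Z)&\le\lambda_i(O)+\eta_i(V)\qquad(i<x),\label{s2}\\
A-e(Z)&\le\lambda_x(O).\label{s3}
\end{align}
\end{Lem}
\begin{IEEEproof}
The left side of \eqref{s1} equals $I(W_{\le x};O,V_x)+\delta_x$, and $I(W_{\le x};V_x|O)\le e(V)$.

For \eqref{s2}, let $S_{>x,i}=(S_{x+1,i},\dots,S_{di})$ and write
\[
\lambda_i(O')=I(W_{<x};S_{xi}|O')+I(W_{<x};S_{>x,i}|O,V_x,S_{xi}).
\]
The first term is at most $\eta_i(V)-\eta_i(Z)$. The second is at most $I(W_{\le x},V_x;S_{>x,i}|O)=\lambda_i(O)$.

Finally, $W_{<x}$ and $S_{>x,x}$ determine $W_x$. Hence $A-e(Z)\le H(W_x|W_{<x},O)=I(W_x;S_{>x,x}|W_{<x},O)\le\lambda_x(O)$.
\end{IEEEproof}

Start from a $j$-observation $O$ and take steps at $x=j-1,\dots,0$, with probes that nearly attain $L_\Lambda(x)$. At each step add $\Lambda$ times \eqref{s1}, all of \eqref{s2}, and \eqref{s3}. For $\Lambda\ge1$ this gives
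\begin{align}
jA+\sum_{x<j}\big[L_{\Lambda-1}(x)-L_\Lambda(x)\big]\le\Lambda\iota(O)+\sum_{i<j}\lambda_i(O)+\Lambda\sum_{x<j}\delta_x.\label{close}
\end{align}

Let $Y_x$ be the output of a step at $x$ with trivial inputs. Then $e(Y_x)=\delta_x$, and $\eta_i(Y_x)$ does not depend on $i$. For $i<k$, Han's inequality gives $I(W_{<i};S_i)\ge\frac idH(S_i)\ge iu$. The chain rule then gives
\begin{align}
A-\delta_i+\sum_{x>i}\eta_i(Y_x)\le I(W_{<k};S_i|W_{<i})\le(d-i)u.\label{first}
\end{align}
Summing over $i<k$ proves \eqref{main} for $M=1$.

Suppose $d=k$. Then $\delta_d=A$ and $\eta_i(Y_d)=0$. With $T=(d+1)A-G$, the same sum gives
\[
(d+1)A+\sum_{x\le d}L_{M-1}(x)\le MT+\binom{d+1}2u.
\]
Add \eqref{close} for $j=d+1$, trivial $O$ and $\Lambda=1,\dots,M-1$. The result is $M(d+1)A\le\binom{M+1}2T+\binom{d+1}2u$. Modes $M-1$ and $M$ meet this with equality, so it is \eqref{main}. From now on $r\ge1$ and $M\ge2$.

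\subsection{The Weights}
For $a\ge1$, $0\le j\le k$ and $0\le x<k$, define
\[
c_a(j)=\frac{\alpha_a(k-j+1)}{\alpha_{a-1}(k-j)},\qquad \tau_a(x)=c_a(x)-c_a(x+1),\qquad \theta_a(x+1)=1-\tau_a(x).
\]
Thus $c_a(j)=\rho+\sum_{x\ge j}\tau_a(x)$, $\tau_1=1$ and $\theta_1=0$. Since $c_{a+1}(x)=1+\alpha_{a+1}(k-x)/\alpha_a(k-x)$, we obtain
\begin{align}
\theta_{a+1}(j)=c_{a+1}(j)/c_a(j),\qquad 1\le j\le k.\label{theta}
\end{align}
In particular $\tau_{a+1}(k-1)=0$. For $1\le x<k$ let $q_a(x)=\theta_{a+1}(x+1)-\theta_{a+1}(x)$. Substituting \eqref{theta} in the definition of $\tau_{a+1}$ gives
\begin{align}
q_a(x)c_a(x)+\tau_{a+1}(x)=\theta_{a+1}(x+1)\,\tau_a(x),\qquad \tau_{a+1}(x)=\sum_{m>x}q_a(m).\label{balance}
\end{align}

Assume inductively that $\tau_a$ is nonnegative and nonincreasing. Then $c_a(x)\ge1+\tau_a(x)$. By \eqref{balance}, $\tau_{a+1}(x-1)$ is a convex combination of $\tau_{a+1}(x)$ and $\tau_a(x)/(1+\tau_a(x))$. Downward induction on $x$ now shows that $q_a\ge0$, that $\tau_{a+1}$ is nonincreasing, and that
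\begin{align}
0\le\tau_{a+1}(x)\le\frac{\tau_a(x)}{1+\tau_a(x)}.\label{tau}
\end{align}
By \eqref{theta} and \eqref{tau}, the differences $1/c_a(j)-1/c_{a-1}(j)$ are nonnegative and nonincreasing in $a$, where $1/c_0=0$ and $j\ge1$. Also $\tau_a\le1/a$, and
\begin{align}
\frac{k-j+1}a\le c_a(j)\le\rho+\frac{k-j}a.\label{cbounds}
\end{align}
The lower bound holds because $\binom{t+1}{s+1}\ge\frac{t+1}a\binom ts$ for $s<a$.

\subsection{The Transport Lemma}
\begin{Lem}\label{lem:transport}
Let $a\ge1$ and $1\le j<k$, and let $V$ be a probe of order $j$. There are a $j$-observation $O=O^a(j,V)$ and probes $Z_x=Z^a_x(j,V)$ of order $x$, for $j\le x<k$, such that
\begin{align}
\iota(O)+\sum_{x\ge j}\tau_a(x)e(Z_x)&\le c_a(j)e(V)+\sum_{x\ge j}\delta_x,\label{t1}\\
\lambda_i(O)+\sum_{x\ge j}\tau_a(x)\eta_i(Z_x)&\le c_a(j)\eta_i(V)\qquad(i<j).\label{t2}
\end{align}
The construction is monotone in $V$ and commutes with permutations of the first $j$ positions. Moreover, $Z^a_x(j,\emptyset)\succeq Z^a_x(j+1,\emptyset)$ for $x>j$.
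\end{Lem}
\begin{IEEEproof}
For $a=1$, apply $V$ at the $\rho$ positions $k,\dots,d$. This gives a $k$-observation with $\iota\le\rho e(V)$ and $\lambda_i\le\rho\eta_i(V)$. Then take steps at $k-1,\dots,j$ with the probe $V$, and sum \eqref{s1} and \eqref{s2}. Here $Z^1_x(j,\emptyset)=Y_x$.

To pass from $a$ to $a+1$, write $\theta=\theta_{a+1}$ and $q=q_a$. For $x=j,\dots,k-1$ in turn, let $P_x$ be the least probe of order $x$ that satisfies the mixture equation
\begin{align}
\theta(x+1)\,P_x=\theta(j)\,Z^a_x(j,V)+\sum_{m=j}^{x}q(m)\,Z^a_x(m,P_m).\label{fix}
\end{align}
The weights on the right sum to $\theta(x+1)$, and the right side is monotone in $P_x$.

Such a least solution exists. Identify each channel with the law of its posterior distribution, so that $\succeq$ becomes the convex order on measures on a simplex \cite{Blackwell}. By compactness, every chain has a supremum. A monotone map on such an ordered set has a least fixed point, reached by transfinite iteration from $\emptyset$ \cite{Markowsky}. This fixed point is monotone in the map and inherits the symmetries of the map.

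For each $m\ge j$, start from $O^a(m,P_m)$ and take steps at $x=m-1,\dots,j$ with the probes $P_x$. This gives a $j$-observation $O_m$ and outputs $N_{m,x}$. Define mixtures by
\begin{gather*}
(1-\theta(j))\,\widetilde O=\sum_{m\ge j}q(m)O_m,\qquad
\tau_{a+1}(x)\,Z^{a+1}_x(j,V)=\sum_{m>x}q(m)N_{m,x},\\
O^{a+1}(j,V)=\theta(j)\,O^a(j,V)+(1-\theta(j))\,\widetilde O.
\end{gather*}
A mixture of total weight zero is taken to be trivial.

For each $m$, add \eqref{t1} for $(m,P_m)$ and \eqref{s1} for the subsequent steps, with weight $q(m)$. On the right, $e(P_x)$ has coefficient $q(x)c_a(x)+\tau_{a+1}(x)$. By \eqref{balance} this is $\theta(x+1)\tau_a(x)$. After substituting \eqref{fix}, all the terms $e(Z^a_x(m,P_m))$ cancel. The same computation applies to \eqref{t2} and \eqref{s2}. We obtain
\begin{align}
(1-\theta(j))\Big[\iota(\widetilde O)-\sum_{x\ge j}\delta_x\Big]+\sum_{x\ge j}\tau_{a+1}(x)e\big(Z^{a+1}_x(j,V)\big)&\le\theta(j)\sum_{x\ge j}\tau_a(x)e\big(Z^a_x(j,V)\big),\label{p1}\\
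(1-\theta(j))\,\lambda_i(\widetilde O)+\sum_{x\ge j}\tau_{a+1}(x)\eta_i\big(Z^{a+1}_x(j,V)\big)&\le\theta(j)\sum_{x\ge j}\tau_a(x)\eta_i\big(Z^a_x(j,V)\big).\label{p2}
\end{align}
Add $\theta(j)$ times \eqref{t1} and \eqref{t2} for $(j,V)$, and use \eqref{theta}. This gives \eqref{t1} and \eqref{t2} for $a+1$.

Every operation above preserves monotonicity and symmetry. For the last claim take $V=\emptyset$. In \eqref{fix}, both $Z^a_x(j,\emptyset)$ and $Z^a_x(j,P_j)$ dominate $Z^a_x(j+1,\emptyset)$, and their weights sum to $\theta(j+1)$. By induction on $x$, each $P_x$ built from $j$ dominates the one built from $j+1$. The same then holds for $N_{m,x}$ and for $Z^{a+1}_x$.
\end{IEEEproof}

\subsection{Three Families of Inequalities}
Let $1\le a<M$ and $1\le m\le k$. Define
\[
\cE_a(m)=\sum_{x\ge m}\tau_a(x)e\big(Z^a_x(m,\emptyset)\big),\qquad
\cH_a(m)=\sum_{x\ge m}\tau_a(x)\eta_i\big(Z^a_x(m,\emptyset)\big).
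\]
By symmetry, $\cH_a(m)$ is the same for every $i<m$. By \eqref{t1}, $\cE_a(m)\le D$.

\emph{First family.} Let $\Lambda=M-a$ and $1\le j<k$, and let $V$ nearly attain $L_\Lambda(j)$. For $j\le i<x$, the probe $Z_x=Z^a_x(j,V)$ dominates $Z^a_x(i+1,\emptyset)$. Hence
\[
\Lambda e(Z_x)+\sum_{i<j}\eta_i(Z_x)\ge L_\Lambda(x)-\sum_{i=j}^{x-1}\eta_i\big(Z^a_x(i+1,\emptyset)\big).
\]
Combining this with \eqref{t1}, \eqref{t2} and \eqref{close} gives
\begin{align}
jA+\sum_{x<j}\big[L_{\Lambda-1}(x)-L_\Lambda(x)\big]+\sum_{x\ge j}\tau_a(x)L_\Lambda(x)\le\Lambda D+c_a(j)L_\Lambda(j)+\sum_{m=j+1}^k\cH_a(m).\label{I}
\end{align}

\emph{Second family.} Let $a\ge2$, $\Lambda=M-a+1$ and $\theta=\theta_a(m)$. Apply \eqref{close} to the observation $\widetilde O$ that arises in constructing $O^a(m,\emptyset)$. With \eqref{p1} and \eqref{p2}, this gives
\begin{align}
\Lambda\cE_a(m)+m\cH_a(m)\le{}&\theta\big[\Lambda\cE_{a-1}(m)+m\cH_{a-1}(m)\big]\nonumber\\
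&+(1-\theta)\Big[\Lambda D-mA+\sum_{x<m}\big(L_\Lambda(x)-L_{\Lambda-1}(x)\big)\Big].\label{II}
\end{align}
This is trivial for $m=k$. For $a=1$, summing \eqref{first} over $i<m$ gives
\begin{align}
M\cE_1(m)+m\cH_1(m)\le MD-mA+\sum_{x<m}\big((d-x)u-L_{M-1}(x)\big).\label{II1}
\end{align}

\emph{Third family.} Let $a\ge2$ and $m\le x<k-1$. Take a step at $x$, with the probe $\emptyset$, from the observation $\widetilde O$ that arises in constructing $O^a(x+1,\emptyset)$. If $\tau_a(x)>0$, its output is dominated by $Z^a_x(m,\emptyset)$, which is the same mixture built from larger probes. So \eqref{s3} and \eqref{p2} give
\begin{align}
\tau_a(x)\big[A-e\big(Z^a_x(m,\emptyset)\big)\big]+\cH_a(x+1)\le\theta_a(x+1)\cH_{a-1}(x+1).\label{III}
\end{align}
For $x=k-1$ all terms vanish. For $a=1$, \eqref{first} is the same inequality with right side $(d-x)u$.

\subsection{Comparison with the Cascade Parameters}
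We exhibit numbers that meet \eqref{I}--\eqref{III} with equality. Fix $\mu\in\{M-1,M\}$, and set $A^*=\alpha_\mu(k)$, $u^*=\beta_\mu(k)$ and $D^*=\binom k{\mu+1}$. For $1\le a\le M$ set
\[
e^*_a(x)=\sum_{s<a}\binom x{\mu-s}\alpha_s(k-x),\qquad
\eta^*_a(x)=\sum_{s\ge a}\binom{x-1}{\mu-1-s}\alpha_s(k-x),
\]
where $0\le x\le k$ in the first sum and $1\le x\le k$ in the second. Taken over all $s\ge0$, the two sums equal $A^*$ and $u^*$. Set $\delta^*_x=e^*_1(x)=\binom x\mu$ and $L^*_{M-a}(x)=(M-a)e^*_a(x)+x\eta^*_a(x)$. Since $\eta^*_1(x)=u^*-\binom{x-1}{\mu-1}$, the two ends of \eqref{first} are equal for these values.

Let $a<M$. Pascal's rule and telescoping in $s$ give
\[
e^*_a(x+1)-e^*_a(x)=\binom x{\mu-a}\alpha_{a-1}(k-x-1),\qquad
\eta^*_a(x+1)-\eta^*_a(x)=-\binom{x-1}{\mu-1-a}\alpha_{a-1}(k-x-1).
\]
Hence $c_a(x+1)[e^*_a(x+1)-e^*_a(x)]=e^*_{a+1}(x)-e^*_a(x)$, and likewise for $\eta^*$. Define $\iota^*_a(j)$ and $\lambda^*_a(j)$ by equality in \eqref{t1} and \eqref{t2}, giving each probe of order $x$ the costs $e^*_a(x)$ and $\eta^*_a(x)$. The last two identities then say that \eqref{s1} and \eqref{s2} are equalities when the input has index $a$ and the output has index $a+1$.

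Equality in \eqref{s3} reads $A^*-e^*_{a+1}(x)=\lambda^*_a(x+1)$. This holds at $x=k-1$, because $\alpha_{s+1}(1)=\rho r^s$. Both sides change by $-\binom x{\mu-a-1}\alpha_a(k-x-1)$ when $x$ increases by one, so it holds for all $x$.

Equality in \eqref{close} also needs $\iota^*_a(0)=0$. Let $T_s=\sum_{x<k}\binom x{\mu-s}\alpha_s(k-x)$, so that $T_0=D^*$. For $s<\mu$, the difference $T_{s+1}-T_s$ is the sum of the increments of $\binom x{\mu-s}\alpha_{s+1}(k-x+1)$ from $x=0$ to $x=k$. It therefore equals $\rho r^s\binom k{\mu-s}$. Summing the equalities \eqref{s1} gives $\iota^*_a(0)=\rho e^*_a(k)+D^*-T_a=0$.

Thus every step that led to \eqref{I}--\eqref{III} is an equality for the starred values. Directly from the definitions, $L^*_0(x)=0$, and $L^*_\Lambda(0)=0$ and $L^*_\Lambda(1)=u^*$ for $1\le\Lambda<M$. Moreover $e^*_a(x)=0$ for $x<M-a$. Together with $\iota^*_a(0)=0$, this gives $\cE^*_a(m)=D^*$ for $m\le M-a$.

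All these identities are linear. From now on, a star denotes the real linear combination of the two modes for which $A^*=A$ and $u^*=u$. \emph{Suppose that \eqref{main} fails.} By \eqref{line}, this means that $D<D^*$. Define the deviations
\[
\Psi_a(m)=\sum_{x<m}\big[L^*_{M-a}(x)-L_{M-a}(x)\big],\qquad z_a=\cE_a-\cE^*_a,\qquad y_a=\cH_a-\cH^*_a,\qquad s_a(m)=\sum_{i=m+1}^ky_a(i).
\]
Quantities with index $a=0$ are zero. Write $\Delta f(j)=f(j+1)-f(j)$ and
\[
\cL_af(j)=\rho\,\Delta f(j)+\sum_{x>j}\tau_a(x)\big[\Delta f(j)-\Delta f(x)\big]+f(j).
\]
Subtract the starred equalities from \eqref{I}--\eqref{III}, and sum \eqref{III} over $x\ge m$. For $1\le a<M$, $1\le j<k$ and $1\le m\le k$, we get
\begin{align}
\cL_a\Psi_a(j)&\le\Psi_{a+1}(j)+s_a(j),\label{D1}\\
(M-a+1)z_a+my_a&\le\theta_a\big[(M-a+1)z_{a-1}+my_{a-1}\big]+(1-\theta_a)(\Psi_a-\Psi_{a-1}),\label{D2}\\
s_a(m)-z_a(m)&\le\sum_{i=m+1}^k\theta_a(i)\,y_{a-1}(i),\label{D3}\\
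z_a(m)&\le0\qquad\text{if }m\le M-a.\label{D4}
\end{align}
In \eqref{D2} every function is evaluated at $m$. We also have
\begin{align}
\Psi_M=0,\qquad\Psi_a(1)=0,\qquad\Psi_a(2)\le0,\qquad\Psi_1(k)\ge M(D^*-D)>0,\label{D5}
\end{align}
where the last bound is \eqref{II1} at $m=k$. It remains to show that \eqref{D1}--\eqref{D5} are inconsistent.

\subsection{Two Maximum Principles}
\begin{Lem}\label{lem:error}
Suppose that real arrays $y,z,\Psi$ satisfy \eqref{D2}--\eqref{D4}. Let $\nu\ge0$ be such that $\Psi_a(m)\le\nu\big(aM-\binom a2\big)$ for all $a<M$ and all $m$. Then $s_a(m)\le a\nu$ for all $a<M$ and all $m$.
\end{Lem}
\begin{IEEEproof}
We use induction on $a$. Recall that $\theta_a$ is nondecreasing with values in $[0,1]$. Summation by parts in \eqref{D3} and the induction hypothesis give, at every $m$,
\begin{align}
s_a-z_a\le\theta_as_{a-1}+(1-\theta_a)(a-1)\nu\le(a-1)\nu.\label{sz}
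\end{align}
Let $R_a=(M-a)z_a+my_a+s_a$. Adding the first inequality in \eqref{sz} to \eqref{D2} gives
\[
R_a\le\theta_aR_{a-1}+(1-\theta_a)\big[\Psi_a-\Psi_{a-1}+(a-1)\nu\big].
\]
The same holds for smaller indices. By \eqref{theta},
\[
R_a\le\sum_{b=1}^ap_b\big[\Psi_b-\Psi_{b-1}+(b-1)\nu\big],\qquad p_b=c_a\Big(\frac1{c_b}-\frac1{c_{b-1}}\Big).
\]
The $p_b$ are nonnegative and nonincreasing, and they sum to one. The first $b$ brackets sum to at most $bM\nu$. Hence $R_a\le M\nu$.

Adding $M-a$ times \eqref{sz} now gives
\[
m\big[s_a(m-1)-s_a(m)\big]+(M-a+1)s_a(m)\le M\nu+(M-a)(a-1)\nu=(M-a+1)\,a\nu.
\]
Since $s_a(k)=0$, downward induction on $m$ gives $s_a(m)\le a\nu$ for $m\ge M-a$. For smaller $m$, use \eqref{D4} and \eqref{sz}.
\end{IEEEproof}

\begin{Lem}\label{lem:max}
Let $C\ge0$. If $f(2)\le0$ and $\cL_af(j)\le C$ for $2\le j<k$, then $f\le C$ on $\{2,\dots,k\}$. The inequality is strict if $C>0$.
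\end{Lem}
\begin{IEEEproof}
Let $j+1$ be the first point at which $f$ is largest. We may assume $j\ge2$, so that $\Delta f(j)>0$. As $\tau_a$ is nonnegative and nonincreasing, summation by parts gives $\sum_{x>j}\tau_a(x)\Delta f(x)\le0$. Since $\rho\ge2$, we get $C\ge\rho\Delta f(j)+f(j)>f(j+1)$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:line}: Cases (i)--(iii)}
Let $\nu$ be the least number allowed in Lemma~\ref{lem:error}. It is positive by \eqref{D5}, and we rescale the deviations so that $\nu=1$. Then \eqref{D1} gives $\cL_a\Psi_a\le\Psi_{a+1}+a$. We contradict the minimality of $\nu$ by showing that
\begin{align}
\Psi_a(m)<aM-\binom a2\qquad\text{for all }1\le a<M\text{ and }2\le m\le k.\label{goal}
\end{align}

\emph{Case (i).} Lemma~\ref{lem:max} gives $\Psi_{M-1}<M-1$. For $M=3$, a second application gives $\Psi_1<3$. This proves \eqref{goal} for $M\le3$.

Now let $M\ge4$ and $t_j=(j-2)/\rho$. The function $f(j)=bt_j$ has $\cL_af(j)=b(1+t_j)$. Applying Lemma~\ref{lem:max} to $\Psi_a-f$ shows that
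\begin{align}
\Psi_{a+1}(j)+a\le b(1+t_j)\ \text{ for }2\le j<k\quad\Longrightarrow\quad\Psi_a(j)\le bt_j\ \text{ for }2\le j\le k.\label{rule}
\end{align}

\emph{Case (ii).} Let $X=t_{k-1}$. By \eqref{rule} and downward induction on $a$, we have $\Psi_a(j)\le(a+X)t_j$. Condition (ii) says that $(1+X)t_k<M$. Since $t_k\le1+X$, it also gives $t_k<\sqrt M\le M/2$. Hence $\Psi_a<M+(a-1)M/2\le aM-\binom a2$.

\emph{Case (iii).} Here $X<t_k\le2$, so (ii) holds if $M\ge6$. For $M\in\{4,5\}$, Lemma~\ref{lem:max} and \eqref{rule} give $\Psi_{M-1}(j)\le(M-1)\min(t_j,1)$. Then \eqref{rule} gives $\Psi_{M-2}(j)\le(M-\frac32)t_j$. Further applications of \eqref{rule} give the following.
\begin{itemize}
\item For $M=4$, $\Psi_1(j)\le bt_j$ with $b=(1+\frac52X)/(1+X)<2$.
\item For $M=5$, $\Psi_2(j)\le3t_j$ and $\Psi_1(j)\le\frac73t_j$.
\end{itemize}
As $t_j\le2$, \eqref{goal} follows in both cases.

\subsection{Proof of Theorem \ref{thm:line}: Case (iv)}
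This time rescale so that the largest value of $\Psi_a(m)$ is $1$. For all $1\le a<M$, subtract $1$ from $\Psi_a(m)$ and subtract $c_a(m)/(mc_1(m))$ from $y_a(m)$. By \eqref{theta}, the new arrays still satisfy \eqref{D2}--\eqref{D4}. Apply Lemma~\ref{lem:error} to them with $\nu=0$. By \eqref{cbounds}, the original arrays satisfy, for $1\le j<k$,
\begin{align}
s_a(j)\le\sum_{m=j+1}^k\frac{c_a(m)}{m\,c_1(m)}\le\sum_{m=j+1}^k\frac1m\Big(\frac1a+\frac\rho{\rho+k-m}\Big)\le\frac1a\sum_{m=j+1}^{k-1}\frac1m+\frac{1+2\rho\ln k}k.\label{slog}
\end{align}

Let $h_x=\sum_{i=1}^x1/i$ and
\[
f(j)=h_k-\frac jk\,h_j-\frac{k-j}k\,h_{k-j}.
\]
Since $0\le h_k-h_j\le\ln(k/j)$ for $j\ge1$, we have $0\le f\le\ln2$. Also $\Delta f(x)=(h_{k-1-x}-h_x)/k$. Therefore $\Delta f\ge-(1+\ln k)/k$ and $\Delta f(x-1)-\Delta f(x)=1/(x(k-x))$, which gives
\[
\sum_{x>j}\big[\Delta f(j)-\Delta f(x)\big]=\sum_{m=j+1}^{k-1}\frac1m.
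\]
Put $\epsilon_x=1/a-\tau_a(x)\ge0$. By \eqref{cbounds}, $\sum_{x>j}\epsilon_x\le\rho$. Hence
\[
\cL_af(j)-f(j)-\frac1a\sum_{m=j+1}^{k-1}\frac1m=\Big(\rho-\sum_{x>j}\epsilon_x\Big)\Delta f(j)+\sum_{x>j}\epsilon_x\Delta f(x)\ge-\frac{\rho(1+\ln k)}k.
\]
Together with \eqref{D1} and \eqref{slog}, this yields
\[
\cL_a(\Psi_a-f)\le\Psi_{a+1}-f+\varepsilon,\qquad \varepsilon=\frac{\rho\,(3\ln k+3/2)}k.
\]
By Lemma~\ref{lem:max} and downward induction on $a$, we get $\Psi_a\le f+(M-a)\varepsilon$. Condition (iv) with $M,\rho\ge2$ forces $\ln k>5$, so $M\varepsilon\le3.3/12<1-\ln2$. Thus every $\Psi_a(m)$ is less than $1$, a contradiction. This completes the proof of Theorem~\ref{thm:line}.

\end{document}
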